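\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[The height of Pratt trees of prime polynomials]{The Bramson correction for Pratt trees of prime polynomials}
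\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the typical height of the Pratt tree of an irreducible polynomial over $\F_q$.
  If $q \geq n^\varepsilon$ for a fixed $\varepsilon > 0$, a random monic irreducible polynomial of degree $n$ has height $\e \log n - \frac 3 2 \log \log n + O(1)$.
  This proves a function field version of a conjecture of Ford, Konyagin, and Luca.
\end{abstract}

\maketitle

\section{Introduction}

We consider chains of primes in the ring $\F_q[t]$, where a \emph{prime} is a monic irreducible polynomial.
Given primes $P$ and $Q$, write
\begin{equation}
  \label{eq:child}
  Q \prec P \quad \text{if} \quad Q \mid P - 1 \quad \text{and} \quad \deg Q < \deg P.
\end{equation}
The \emph{Pratt tree} of $P$ has root $P$, and below the root lie the Pratt trees of all primes $Q \prec P$.
We are interested in its height
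\begin{equation*}
  H(P) \coloneqq \max\{k \geq 0 \mid P_k \prec \cdots \prec P_1 \prec P \text{ for some primes } P_1, \ldots, P_k\}.
\end{equation*}

The corresponding tree of a rational prime $p$ records the prime factors of $p - 1$, then the prime factors of their predecessors, and so on.
Pratt used it to show that primality has short certificates~\cite{Pratt}, and its height $H(p)$ is the depth of recursion in such a certificate.
The polynomial $P - 1$ is the natural counterpart of $p - 1$.
Just as $(\Z/p\Z)^\times$ is isomorphic to $\Z/(p-1)\Z$, the Carlitz module modulo $P$ is isomorphic to $\F_q[t]/(P - 1)$.
The degree condition in \eqref{eq:child} excludes only $Q = P - 1$.
Such a step does not occur in $\Z$ when $p > 3$, and in positive characteristic it would create loops.

Ford, Konyagin, and Luca~\cite{FKL} showed that almost all rational primes satisfy
\begin{equation*}
  c \log \log p \leq H(p) \leq (\log p)^{0.9503}
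\end{equation*}
for an explicit $c > 0$, and that the Elliott--Halberstam conjecture permits any $c < \e$.
On the basis of a branching random walk model, they conjectured that $H(p)$ has normal order $\e \log \log p$, and more precisely that
\begin{equation}
  \label{eq:FKL}
  H(p) = \e \log \log p - \frac 3 2 \log \log \log p + O(1)
\end{equation}
for most $p$, in the sense that the error is tight.
The second term is an instance of the correction that Bramson found for branching Brownian motion~\cite{Bramson}.
Addario-Berry and Ford~\cite{ABF} established the corresponding statement for the random model.
For the primes themselves, both conjectures are open to our knowledge, and we know of no earlier asymptotic formula for the height over $\F_q[t]$.

Here we prove the analogue of \eqref{eq:FKL} whenever $q$ is at least a fixed power of the degree.
The degree $n$ plays the role of $\log p$, so the predicted height is
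\begin{equation*}
  h(n) \coloneqq \e \log n - \frac 3 2 \log \log n.
\end{equation*}
Let $\P_n$ denote the uniform probability measure on the primes of degree $n$.

\begin{theorem}
  \label{thm:main}
  For every $\varepsilon \in (0, 1]$, there exist constants $C(\varepsilon), c(\varepsilon) > 0$ such that for all $n \geq 3$ and all prime powers $q \geq n^\varepsilon$,
  \begin{equation*}
    \P_n\big[\abs{H - h(n)} \geq y\big] \leq C \e^{-c y} \quad \text{for all } 0 \leq y \leq \log n.
  \end{equation*}
\end{theorem}

We also find the exact order of the proportion of unusually tall trees.

\begin{theorem}
  \label{thm:tail}
  For every $\varepsilon \in (0, 1]$, there exist constants $C(\varepsilon), n_0(\varepsilon) \geq 3$ such that for all $n \geq n_0$ and all prime powers $q \geq n^\varepsilon$,
  \begin{equation*}
    C^{-1} (1 + y) \e^{-y} \leq \P_n[H \geq h(n) + y] \leq C (1 + y) \e^{-y} \quad \text{for all } 0 \leq y \leq \sqrt{\log n}.
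  \end{equation*}
\end{theorem}

Both theorems are unconditional and hold in every characteristic.
We do not show that the Pratt tree is close to a branching process.
Instead, we show that the numbers $\P_n[H \geq k]$ obey a pair of inequalities that resemble a nonlocal Fisher--KPP equation, with time $k$ and position $\log n$.
These inequalities involve a single generation of the tree.
They rest on Sawin's theorem on primes in progressions to large moduli~\cite{Sawin}, and on a Brun--Titchmarsh bound for almost all moduli in the manner of Hooley~\cite{Hooley}.

We then locate the front by comparison with a linear Dirichlet problem in a logarithmically shifted frame.
This technique is due to Hamel, Nolen, Roquejoffre, and Ryzhik~\cite{HNRR}, and Graham~\cite{Graham} extended it to nonlocal equations that need not come from a branching process.
Our barriers are explicit perturbations of a Gaussian dipole.
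Barriers of a related kind appear in the work of Besse, Faye, Roquejoffre, and Zhang~\cite{BFRZ} on the lattice.

\begin{remark}
  Our argument does not reach fixed $q$.
  Sawin's theorem leaves a proportion of order $1/\log q$ of the steps in a chain uncounted, and for these we only have upper bounds.
  The longest chains have about $\e \log n$ steps, and the hypothesis $q \geq n^\varepsilon$ keeps the accumulated loss bounded.
  We also note that \cite{FKL} predicts a doubly exponential lower tail in \eqref{eq:FKL}, while we prove an exponential bound.
\end{remark}

Section~\ref{sec:model} describes the branching model and states the recursive inequalities, which we prove in Section~\ref{sec:arithmetic}.
We deduce Theorem~\ref{thm:tail} in Section~\ref{sec:tall} and complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:short}.
The appendix contains the computation behind our barriers.

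\section{The branching model}
\label{sec:model}

We first explain where $h(n)$ comes from.
The next subsection is heuristic, and only the definition \eqref{eq:T} is used later.

\subsection{The predicted height}

When $q$ is large, the degrees of the prime factors of a random polynomial of degree $n$ behave like the cycle lengths of a random permutation of $n$ letters.
Such a permutation has $1/m$ cycles of length $m$ on average.
If $P - 1$ factors in the same way, then the mean of $\sum_{Q \prec P} f(\deg Q)$ is about
\begin{equation}
  \label{eq:T}
  \cT f(n) \coloneqq \sum_{m = 1}^{n - 1} \frac{f(m)}{m}.
\end{equation}
The power $n^\theta$ is an approximate eigenfunction of $\cT$ with eigenvalue $1/\theta$.
We thus expect $O(n^\theta \theta^{-k})$ chains of length $k$, and this is small once $k$ exceeds $\frac{\theta}{\log \theta} \log n$.
The best choice is $\theta = \e$, which gives the leading term in $h(n)$.

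If we further pretend that distinct vertices factor independently, then $\log(n/\deg Q)$ performs a branching random walk as $Q$ descends the tree.
This is the model of~\cite{FKL}.
Its minimum in generation $k$ is $\e^{-1} \big(k + \frac 3 2 \log k\big) + O(1)$ by~\cite{ABF}.
The tree ends when this minimum reaches $\log n$, that is, when $k = h(n) + O(1)$.

\subsection{A substitute for independence}

In reality the subtree below $Q$ is determined by $Q$, and we cannot prove that different subtrees are independent.
We make do with much less.

Fix $\varepsilon \in (0, 1]$.
From now on, implied constants may depend on $\varepsilon$ but on nothing else, unless indicated.
Let $N$ be an integer that is sufficiently large in terms of $\varepsilon$, suppose $q \geq N^\varepsilon$, and set $L \coloneqq \log N$.
We study
\begin{equation*}
  u_k(n) \coloneqq \P_n[H \geq k] \quad \text{for } k \geq 0 \text{ and } 1 \leq n \leq N.
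\end{equation*}
Note that $u_0 \equiv 1$, that $u_k(n)$ is nonincreasing in $k$, and that $u_k(n) = 0$ when $k \geq n$.
We measure errors in the seminorm
\begin{equation*}
  \norm{f}_n \coloneqq \sum_{m < n} \frac{\abs{f(m)}}{m} + \max_{m < n} \abs{f(m)}.
\end{equation*}

\begin{proposition}
  \label{prop:recursion}
  There exist $C_0 \geq 1$ and $\gamma \in \big(0, \frac 1 2\big]$ depending only on $\varepsilon$ such that the following hold for all $k \geq 0$ and $2 \leq n \leq N$, with $\delta(n) \coloneqq L^{-1} + n^{-\gamma}$.
  If $f \geq u_k$ on $\{1, \ldots, n - 1\}$, then
  \begin{equation}
    \label{eq:rec-upper}
    u_{k + 1}(n) \leq \cT f(n) + C_0 \big(\delta(n) \norm{f}_n + N^{-10}\big).
  \end{equation}
  If $0 \leq f \leq u_k$ on $\{1, \ldots, n - 1\}$, then
  \begin{equation}
    \label{eq:rec-lower}
    u_{k + 1}(n) \geq \cT f(n) - C_0 \big(\delta(n) \norm{f}_n + \norm{f}_n^2 + N^{-10}\big).
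  \end{equation}
\end{proposition}

The linear terms in \eqref{eq:rec-upper} and \eqref{eq:rec-lower} agree, while the quadratic term is only known up to a constant.
This suffices because the position of the front is governed by the region where $u_k$ is small.

\section{Primes in progressions}
\label{sec:arithmetic}

Let $\cM_n$ and $\cP_n$ denote the sets of monic polynomials and of primes of degree $n$.
For monic $g$, let $\abs{g} \coloneqq q^{\deg g}$, let $\varphi(g)$ be the number of units modulo $g$, and let $\omega(g)$ be the number of primes dividing $g$.
Define
\begin{equation*}
  \pi(n) \coloneqq \# \cP_n \quad \text{and} \quad \pi(n; g) \coloneqq \#\{P \in \cP_n \mid P \equiv 1 \bmod g\}.
\end{equation*}
The prime polynomial theorem gives
\begin{equation}
  \label{eq:PPT}
  \frac{q^n}{2n} \leq \pi(n) \leq \frac{q^n}{n} \quad \text{and} \quad \pi(n) = \frac{q^n}{n} \big(1 + O(q^{-n/2})\big).
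\end{equation}
In particular, we have the trivial bound
\begin{equation}
  \label{eq:trivial}
  \frac{\pi(n; g)}{\pi(n)} \leq \frac{2n}{\abs{g}} \quad \text{when } \deg g \leq n.
\end{equation}
Weil's Riemann hypothesis implies that $n \pi(n; g) = q^n/\varphi(g) + O\big((1 + \deg g) q^{n/2}\big)$; see~\cite[Chapter~4]{Rosen}.
Hence
\begin{equation}
  \label{eq:Weil}
  \frac{\pi(n; g)}{\pi(n)} = \frac{1 + O(n q^{-n/4})}{\varphi(g)} \quad \text{when } \deg g \leq \frac n 4.
\end{equation}
The steps in a tall Pratt tree mostly involve larger moduli, to which we now turn.

\subsection{Long steps}

Let $\Lambda$ denote the von Mangoldt function of $\F_q[t]$.

\begin{theorem}[Sawin~\cite{Sawin}]
  \label{thm:Sawin}
  There is an absolute constant $B \geq 4$ such that for every prime power $q$, all $n \geq d \geq 1$, every squarefree $g \in \cM_d$, and every $b$ coprime to $g$,
  \begin{equation*}
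    \bigg| \sum_{\substack{F \in \cM_n\\ F \equiv b \bmod g}} \Lambda(F) - \frac{q^n}{\varphi(g)} \bigg| \leq B^n q^{(n - d + 1)/2}.
  \end{equation*}
\end{theorem}

The main theorem of~\cite{Sawin} treats the factorization function attached to any representation of the symmetric group $S_n$, with explicit constants that do not depend on $q$.
The function $\Lambda$ is an alternating sum over the $n$ hook representations.
We have only retained the fact that the constants are then at most exponential in $n$.

We call the step from degree $n$ to degree $m < n$ \emph{long} if
\begin{equation*}
  n - m \geq 2 + \frac{2 n \log B}{\varepsilon L},
\end{equation*}
and \emph{short} otherwise.

\begin{lemma}
  \label{lem:long}
  If the step from $n$ to $m$ is long, then every $Q \in \cP_m$ satisfies
  \begin{equation*}
    \frac{\pi(n; Q)}{\pi(n)} = \frac{1 + O(q^{-1/2})}{\abs{Q}}.
  \end{equation*}
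\end{lemma}

\begin{proof}
  Let $j \coloneqq n - m$.
  We first remove the proper prime powers $R^\nu$ from the sum in Theorem~\ref{thm:Sawin}.
  For each $\nu \geq 2$ dividing $n$, the congruence $R^\nu \equiv 1$ has at most $\nu$ solutions modulo $Q$.
  Each residue class contains at most $\max\{1, q^{n/\nu - m}\} \leq q^{j/2}$ elements of $\cM_{n/\nu}$, and $\Lambda(R^\nu) = n/\nu$.
  So proper powers contribute at most $n^2 q^{j/2}$, and
  \begin{equation*}
    n \pi(n; Q) = q^j \Big(1 + O\big(q^{-1} + B^n q^{(1 - j)/2}\big)\Big).
  \end{equation*}
  Since $\log q \geq \varepsilon L$ and the step is long, $B^n \leq q^{(j - 2)/2}$.
  We conclude using \eqref{eq:PPT}.
\end{proof}

\subsection{Short steps}

In a short step, the progression may contain as few as $q$ polynomials.
The Brun--Titchmarsh inequality then loses a factor of $\frac{n}{n - m}$, which is too much.
Following Hooley~\cite{Hooley}, we sieve beyond the length of the progression and control the result on average over the modulus.
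We use centered moments of high order, as Montgomery and Vaughan did for reduced residues~\cite{MV}.

\begin{lemma}
  \label{lem:sieve}
  Let $r \geq 2$ be even and set $K_r \coloneqq 4r + 2r 4^r$.
  Let $n = d + j$, and let $i$ and $z$ be integers with $1 \leq i \leq j$ and $1 \leq z \leq \frac{d}{2r}$.
  Then
  \begin{equation*}
    \pi(n; g) \ll \frac{i q^j}{z}
  \end{equation*}
  for all $g \in \cM_d$ outside a set of size $O_r\big(z^{K_r} q^{d - ir/2}\big)$.
\end{lemma}

\begin{proof}
  Let $\cL$ be the set of primes $\ell$ with $i \leq \deg \ell \leq z$.
  In this proof, $D$ and its variants denote squarefree products of primes in $\cL$.
  Selberg's sieve (see~\cite{Webb} for $\F_q[t]$) supplies real weights $\lambda_D$ supported on $\deg D \leq z$ such that $\lambda_1 = 1$, $\abs{\lambda_D} \leq 1$, and
  \begin{equation*}
    \sum_{D, D'} \frac{\lambda_D \lambda_{D'}}{\abs{\operatorname{lcm}(D, D')}} = \frac 1 G \quad \text{for} \quad G \coloneqq \sum_{\deg D \leq z} \frac{1}{\varphi(D)}.
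  \end{equation*}
  Expanding into geometric series, we see that
  \begin{equation*}
    G \prod_{\deg \ell < i} \big(1 - \abs{\ell}^{-1}\big)^{-1} \geq \sum_{F \text{ monic},\, \deg F \leq z} \abs{F}^{-1} = z + 1.
  \end{equation*}
  The product is $O(i)$ by \eqref{eq:PPT}, so $1/G \ll i/z$.

  The function $\nu(F) \coloneqq \big(\sum_{D \mid F} \lambda_D\big)^2$ is nonnegative and equals $1$ on $\cP_n$.
  Thus
  \begin{equation*}
    q^{-j} \pi(n; g) \leq S(g) \coloneqq q^{-j} \sum_{b \in \cM_j} \nu(1 + bg).
  \end{equation*}
  We claim that for $g$ uniform in $\cM_d$,
  \begin{equation}
    \label{eq:moment}
    \E \big[(S(g) - 1/G)^r\big] \ll_r z^{3r + 2r4^r} q^{-ir/2}.
  \end{equation}
  The lemma follows by applying Markov's inequality to the event $S(g) - 1/G > 1/z$.

  To prove \eqref{eq:moment}, let $\chi_\ell(F) \coloneqq \one_{\ell \mid F} - \abs{\ell}^{-1}$ and $\chi_D \coloneqq \prod_{\ell \mid D} \chi_\ell$.
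  We expand the square in $\nu$ and substitute $\one_{\ell \mid F} = \abs{\ell}^{-1} + \chi_\ell(F)$.
  Using $\sum_{\ell \in \cL} \abs{\ell}^{-1} \leq 1 + \log z$, we obtain
  \begin{equation}
    \label{eq:expansion}
    \nu = \frac 1 G + \sum_{1 \leq \deg D \leq 2z} c_D \chi_D \quad \text{with} \quad \abs{c_D} \leq 3^{\omega(D)} \prod_{\ell \in \cL} \Big(1 + \frac{3}{\abs{\ell}}\Big) \ll 3^{\omega(D)} z^3.
  \end{equation}
  Let $b_1, \ldots, b_r$ be independent and uniform in $\cM_j$, and put $b_0 \coloneqq 0$.
  The left side of \eqref{eq:moment} is
  \begin{equation}
    \label{eq:moment-expanded}
    \sum_{D_1, \ldots, D_r \neq 1} c_{D_1} \cdots c_{D_r} \, \E \prod_{\alpha = 1}^r \chi_{D_\alpha}(1 + b_\alpha g).
  \end{equation}

  Fix $D_1, \ldots, D_r$ and let $I_\ell \coloneqq \{\alpha \mid \ell \text{ divides } D_\alpha\}$.
  Since $2zr \leq d$, the residues of $g$ modulo the primes $\ell \mid D_1 \cdots D_r$ are independent and uniform.
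  For fixed $b_1, \ldots, b_r$, the average over $g$ therefore factors as $\prod_\ell Y_\ell$, where
  \begin{equation*}
    Y_\ell \coloneqq \frac{1}{\abs{\ell}} \sum_{g \bmod \ell} \, \prod_{\alpha \in I_\ell} \chi_\ell(1 + b_\alpha g).
  \end{equation*}
  Let $\kappa_\ell(b) \coloneqq 1$ if $\ell \mid b$ and $\kappa_\ell(b) \coloneqq q^{-i}$ otherwise.
  If $I_\ell = \{\alpha\}$, then $Y_\ell$ vanishes unless $\ell \mid b_\alpha$, and
  \begin{equation}
    \label{eq:local-one}
    \abs{Y_\ell} \leq \abs{\ell}^{-1} \kappa_\ell(b_\alpha - b_0).
  \end{equation}
  Now suppose $\# I_\ell \geq 2$.
  For each $\alpha \in I_\ell$, at most one residue $g$ satisfies $\ell \mid 1 + b_\alpha g$.
  For this residue, $\abs{\chi_\ell(1 + b_{\alpha'} g)} \leq \kappa_\ell(b_\alpha - b_{\alpha'})$ for all $\alpha'$.
  At all remaining residues, the product has size $\abs{\ell}^{-\# I_\ell}$.
  Because $\abs{\ell}^{-1} \leq q^{-i} \leq \kappa_\ell$, it follows that
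  \begin{equation}
    \label{eq:local-many}
    \abs{Y_\ell} \leq \frac{2}{\abs{\ell}} \sum_{\alpha \in I_\ell} \, \prod_{\alpha' \in I_\ell \setminus \{\alpha\}} \kappa_\ell(b_\alpha - b_{\alpha'}).
  \end{equation}

  We multiply the bounds \eqref{eq:local-one} and \eqref{eq:local-many} over $\ell$ and expand.
  In each resulting term, the factors $\kappa_\ell(b_\alpha - b_{\alpha'})$ form the edges of a loopless multigraph on $\{0, \ldots, r\}$.
  None of the vertices $1, \ldots, r$ is isolated, because $D_\alpha \neq 1$.
  A spanning forest thus has at least $r/2$ edges, and we bound all other factors by $1$.
  Now, the $q^i$ choices for the lowest $i$ coefficients of $b \in \cM_j$ give distinct residues modulo $\ell$.
  So for any fixed $b'$, the mean of $\kappa_\ell(b - b')$ over $b \in \cM_j$ is at most $2q^{-i} \leq 1$.
  Averaging successively over leaves other than the vertex $0$, we find
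  \begin{equation*}
    \bigg| \E \prod_{\alpha = 1}^r \chi_{D_\alpha}(1 + b_\alpha g) \bigg| \leq (2 q^{-i})^{r/2} \prod_{\ell \mid D_1 \cdots D_r} \frac{2r}{\abs{\ell}}.
  \end{equation*}
  Finally, the sum of $3^{\# I}$ over all $I \subset \{1, \ldots, r\}$ is $4^r$.
  So by \eqref{eq:expansion}, the sum \eqref{eq:moment-expanded} is
  \begin{equation*}
    \ll_r z^{3r} q^{-ir/2} \prod_{\ell \in \cL} \Big(1 + \frac{2r 4^r}{\abs{\ell}}\Big) \ll_r z^{3r + 2r4^r} q^{-ir/2}. \qedhere
  \end{equation*}
\end{proof}

\begin{corollary}
  \label{cor:almost-all}
  There exist $J \geq 2$ and $\gamma \in \big(0, \frac 1 2\big]$ depending only on $\varepsilon$ with the following property.
  For all $1 \leq d < n \leq N$, there is a set of $O(N^{-12} q^d)$ \emph{exceptional} polynomials in $\cM_d$ such that every other $g \in \cM_d$ with $\omega(g) \leq 2$ satisfies
  \begin{equation*}
    \frac{\pi(n; g)}{\pi(n)} \ll
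    \begin{cases}
      \abs{g}^{-1} & \text{if } n - d \geq J,\\
      n^{1 - \gamma} \abs{g}^{-1} & \text{if } n - d < J.
    \end{cases}
  \end{equation*}
\end{corollary}

\begin{proof}
  Take $J \coloneqq \lceil 84/\varepsilon \rceil$, $r_* \coloneqq 2 \lceil 13/\varepsilon \rceil$, and $\gamma \coloneqq 1/K_{r_*}$.
  By \eqref{eq:trivial}, we may assume that $n$ is large in terms of $\varepsilon$.
  If $d \leq n/4$, we use \eqref{eq:Weil} and $\varphi(g) \geq \abs{g}/4$.
  So suppose $d > n/4$.

  If $n - d \geq J$, we apply Lemma~\ref{lem:sieve} with $r = 2$, $i = J$, and $z = \lfloor d/4 \rfloor$.
  Since $K_2 = 72$, the proportion of exceptions is $O(N^{72} q^{-J}) = O(N^{-12})$.
  Otherwise, we apply it with $r = r_*$, $i = 1$, and $z = \lfloor n^\gamma \rfloor$.
  The proportion of exceptions is then $O(N q^{-r_*/2}) = O(N^{-12})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:recursion}}

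Let $\vartheta$ be a function from the primes of degree less than $n$ to $[0, 1]$, and let $f(m)$ be its mean over $\cP_m$.
By \eqref{eq:PPT},
\begin{equation}
  \label{eq:mean}
  \sum_{Q \in \cP_m} \frac{\vartheta(Q)}{\abs{Q}} = \frac{f(m)}{m} \big(1 + O(q^{-1/2})\big).
\end{equation}
For $P \in \cP_n$, define
\begin{equation*}
  X_1(P) \coloneqq \sum_{Q \prec P} \vartheta(Q) \quad \text{and} \quad X_2(P) \coloneqq \frac 1 2 \sum_{\substack{Q, Q' \prec P\\ Q \neq Q'}} \vartheta(Q) \vartheta(Q').
\end{equation*}
We claim that their means under $\P_n$ satisfy
\begin{equation}
  \label{eq:two-moments}
  \E_n X_1 = \cT f(n) + O\big(\delta(n) \norm{f}_n + N^{-10}\big) \quad \text{and} \quad \E_n X_2 \ll \norm{f}_n^2 + N^{-10}.
\end{equation}
Both means are sums of $\pi(n; g)/\pi(n)$ over distinct moduli $g$, with coefficients in $[0, 1]$.
By \eqref{eq:trivial}, the exceptional moduli of all degrees $d < n$ contribute $O(n^2 N^{-12}) = O(N^{-10})$ to either sum.

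Consider $\E_n X_1$.
By Lemma~\ref{lem:long} and \eqref{eq:mean}, a long step to degree $m$ contributes $\frac{f(m)}{m} \big(1 + O(L^{-1})\big)$.
There are $O(1 + n/L)$ short steps, and each has $m \geq n/4$ because $L$ is large.
Their share of $\cT f(n)$ is thus $O(n^{-1} + L^{-1}) \norm{f}_n$.
By Corollary~\ref{cor:almost-all}, the non-exceptional moduli in short steps contribute
\begin{equation*}
  \ll \Big(1 + \frac n L + J n^{1 - \gamma}\Big) \frac{\norm{f}_n}{n} \ll \delta(n) \norm{f}_n
\end{equation*}
to $\E_n X_1$.
This proves the first half of \eqref{eq:two-moments}.

In $\E_n X_2$, the moduli are the products $g = QQ'$ of degree $d \leq n$.
The non-exceptional moduli with $n - d \geq J$ contribute $O\big(\cT f(n)^2\big)$, by Corollary~\ref{cor:almost-all} and \eqref{eq:mean}.
There remain at most $J$ values of $d \geq 2$, and each has $n/d \leq J$.
By \eqref{eq:trivial}, each contributes
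\begin{equation*}
  \ll n \sum_{m + m' = d} \frac{f(m) f(m')}{m m'} = \frac n d \sum_{m + m' = d} f(m) f(m') \Big(\frac 1 m + \frac{1}{m'}\Big) \ll \norm{f}_n^2.
\end{equation*}
This proves \eqref{eq:two-moments}.

Now, $H(P) \geq k + 1$ exactly when $H(Q) \geq k$ for some $Q \prec P$.
If we take $\vartheta = \one_{H \geq k}$, then $\one_{H \geq k + 1} \leq X_1$.
This gives \eqref{eq:rec-upper} for $f = u_k$, and hence for any larger $f$.
Given $0 \leq f \leq u_k$, we instead take
\begin{equation*}
  \vartheta(Q) = \one_{H(Q) \geq k} \, \frac{f(\deg Q)}{u_k(\deg Q)},
\end{equation*}
with $0/0 \coloneqq 0$.
Then Bonferroni's inequality yields
\begin{equation*}
  \one_{H(P) \geq k + 1} \geq 1 - \prod_{Q \prec P} \big(1 - \vartheta(Q)\big) \geq X_1(P) - X_2(P),
\end{equation*}
and \eqref{eq:rec-lower} follows from \eqref{eq:two-moments}.
\qed

\section{Tall trees}
\label{sec:tall}

In this section, we deduce Theorem~\ref{thm:tail} from Proposition~\ref{prop:recursion} without any further arithmetic.

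\subsection{Proof outline}

We work in the moving coordinate
\begin{equation*}
  x_k(n) \coloneqq k + \frac 3 2 \log k - \e \log n.
\end{equation*}
We expect $u_k(n)$ to be of order $1$ when $x_k(n)$ is bounded, and to decay roughly like $\e^{-x_k(n)}$ when it is large.
If we substitute $\e^{-x} V(k, x)$ into the linear recursion $u_{k + 1} = \cT u_k$ and expand to second order, we are led to
\begin{equation*}
  \partial_k V = \frac 1 2 \partial_x^2 V + \frac{3}{2k} V.
\end{equation*}
This equation has the solution $x \Gamma(k, x)$, where
\begin{equation*}
  \Gamma(k, x) \coloneqq \exp\Big(-\frac{x^2}{2k}\Big).
\end{equation*}
The solution vanishes at $x = 0$, and at fixed $x > 0$ it tends to a positive limit as $k \to \infty$.
The latter property is what singles out the coefficient $\frac 3 2$.

To absorb the errors in Proposition~\ref{prop:recursion}, we perturb this solution.
Given constants $a \geq 4$ and $M \geq 1$, let $x_0 \coloneqq a^2/4$ and define
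\begin{equation}
  \label{eq:V}
  V^\pm(k, x) \coloneqq \bigg[x \pm \bigg(a \sqrt{x} + \frac{x}{k^{1/8}} \Big(\frac{x^{12}}{k^6} - M\Big)\bigg)\bigg] \Gamma(k, x) \quad \text{for } x \geq x_0.
\end{equation}
Our barriers are multiples of
\begin{equation*}
  w_k^\pm(n) \coloneqq \e^{-x_k(n)} V^\pm(k, x_k(n)),
\end{equation*}
which is defined when $x_k(n) \geq x_0$.
The next lemma states that $w^+$ and $w^-$ are a strict supersolution and a strict subsolution of the linear recursion.

\begin{lemma}
  \label{lem:key}
  There exist absolute constants $a$, $M$, and $k_0$ with the following property.
  Suppose $k \geq k_0$ and $x_0 + 2 \leq x_{k + 1}(n) \leq k^{3/5}$.
  Then $n \geq \e^{k/3}$, we have $x_k(m) \geq x_0$ for all $m \leq n$, and there is a number $\rho = \rho(k, n) \geq \exp(-2k^{3/5})$ such that
  \begin{gather}
    \label{eq:key-margin}
    \pm \big[w_{k + 1}^\pm(n) - \cT w_k^\pm(n)\big] \geq \rho,\\
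    \label{eq:key-norm}
    \norm{w_k^\pm}_n \ll \abs{w_{k + 1}^\pm(n)} + k^{19/20} \rho, \quad \text{and} \quad \norm{w_k^\pm}_n^2 \ll \rho.
  \end{gather}
\end{lemma}

We defer the proof to the appendix, and fix these values of $a$ and $M$.
We will increase the integer $k_0$ several times, depending only on $\varepsilon$.
In particular, we assume $M k_0^{-1/8} \leq \frac 1 2$.
Then for $k \geq k_0$ and $x \geq x_0$,
\begin{equation}
  \label{eq:V-size}
  V^+(k, x) \geq \Big(\frac x 2 + \frac{x^{13}}{k^{49/8}}\Big) \Gamma(k, x) \quad \text{and} \quad V^-(k, x) \leq \Big(\frac{3x}{2} - a \sqrt{x} - \frac{x^{13}}{k^{49/8}}\Big) \Gamma(k, x).
\end{equation}

We only need times $k \leq 4L$, for which $N^{-10} \leq \e^{-2k}$.
In the setting of Lemma~\ref{lem:key}, we have $\delta(n) \leq \delta_k \coloneqq L^{-1} + \e^{-\gamma k/3}$.
Note that
\begin{equation}
  \label{eq:delta}
  \delta_k \ll \frac 1 k \quad \text{for } 1 \leq k \leq 4L, \quad \text{and} \quad \sum_{1 \leq k \leq 4L} \delta_k \ll 1.
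\end{equation}
Thus for $k \leq 4L$, \eqref{eq:key-norm} implies
\begin{equation}
  \label{eq:linear-error}
  \delta(n) \norm{w_k^\pm}_n \ll \delta_k \abs{w_{k + 1}^\pm(n)} + k^{-1/20} \rho.
\end{equation}

\subsection{An upper bound}

Lemma~\ref{lem:key} only applies within distance $k^{3/5}$ of the front.
Farther out, a first moment bound is enough.

\begin{lemma}
  \label{lem:first-moment}
  We have $u_k(n) \ll n^\theta \theta^{-k}$ uniformly in $\theta \in [2, 3]$, $0 \leq k \leq 4L$, and $n \leq N$.
\end{lemma}

\begin{proof}
  Let $A \coloneqq 36 C_0/\gamma$, $m_* \coloneqq A^{1/\gamma}$, and $\psi(m) \coloneqq \max\{m^\theta - A m^{\theta - \gamma}, 0\}$.
  Then $\psi(m)/m$ is nondecreasing and vanishes for $m \leq m_*$.
  So for $n \geq 2 m_*$,
  \begin{equation*}
    \cT \psi(n) \leq \int_{m_*}^n \frac{\psi(m)}{m} \, dm = \frac{\psi(n)}{\theta} - \frac{A \gamma \big(n^{\theta - \gamma} - m_*^{\theta - \gamma}\big)}{\theta (\theta - \gamma)} \leq \frac{\psi(n)}{\theta} - 2 C_0 n^{\theta - \gamma}.
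  \end{equation*}
  For such $n$ we also have $\psi(n) \geq A(2^\gamma - 1) \geq 1$ and $\norm{\psi}_n \leq 2 \psi(n) \leq 2 n^\theta$.
  Hence
  \begin{equation}
    \label{eq:psi}
    \cT \psi(n) + C_0 \delta(n) \norm{\psi}_n \leq \Big(\frac 1 \theta + \frac{2 C_0}{L}\Big) \psi(n).
  \end{equation}

  Let $k_* \coloneqq \lceil 2 m_* \rceil$ and $b_k \coloneqq [(1 + 9C_0/L)/\theta]^{k - k_*}$.
  We claim that $u_k \leq b_k \psi$ for $k_* \leq k \leq 4L$.
  There is nothing to prove at $n \leq k_*$, where $u_k$ vanishes.
  At $n > k_*$, the case $k = k_*$ follows from $\psi(n) \geq 1$.
  The inductive step follows from \eqref{eq:rec-upper} and \eqref{eq:psi}, because $b_k \psi(n) \geq 3^{-4L} \geq L N^{-10}$.
  This proves the claim, and $b_k \ll \theta^{-k}$ for $k \leq 4L$.
  The lemma is trivial for $k < k_*$.
\end{proof}

Taking $\theta = \e$, we obtain
\begin{equation}
  \label{eq:crude}
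  u_k(n) \ll n^\e \e^{-k} = k^{3/2} \e^{-x_k(n)} \quad \text{for } 1 \leq k \leq 4L.
\end{equation}
Next suppose $k_0 \leq k \leq 4L$ and $x = x_k(n) \in \big[\frac 1 2 k^{3/5}, k^{4/5}\big]$.
Let $\tau \coloneqq \big(x - \frac 3 2 \log k\big)/k$, so that $\e \log n = k(1 - \tau)$.
If $k_0$ is large, $\theta = \e^{1 + \tau}$ lies in $[\e, 3]$.
Since $\e^\tau (1 - \tau) \leq 1 - \tau^2/2$,
\begin{equation*}
  n^\theta \theta^{-k} = \exp\big[k \e^\tau (1 - \tau) - k - k \tau\big] \leq \exp\Big(-k\tau - \frac{k \tau^2}{2}\Big) \ll k^{3/2} \e^{-x} \Gamma(k, x).
\end{equation*}
In this range $x^{13} k^{-49/8} \gg k^{67/40} \geq k^{3/2}$.
So Lemma~\ref{lem:first-moment} and \eqref{eq:V-size} give
\begin{equation}
  \label{eq:far}
  u_k(n) \ll w_k^+(n) \quad \text{when } \tfrac 1 2 k^{3/5} \leq x_k(n) \leq k^{4/5}.
\end{equation}

We now show by induction on $k \in [k_0, 4L]$ that
\begin{equation}
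  \label{eq:super}
  u_k(n) \leq \bar c_k w_k^+(n) \quad \text{for all } n \leq N \text{ with } x_0 \leq x_k(n) \leq k^{4/5}.
\end{equation}
Here $\bar c_{k + 1} \coloneqq (1 + C_1 \delta_k) \bar c_k$, and we choose the constants $C_1$, $k_0$, and $\bar c_{k_0} \geq 1$ in this order.

Assume \eqref{eq:super} at time $k$, and first suppose $x_0 + 2 \leq x_{k + 1}(n) \leq k^{3/5}$.
By \eqref{eq:super} and \eqref{eq:crude}, we have $u_k \leq \bar c_k w_k^+ + v$ on $\{1, \ldots, n - 1\}$, where $v(m)$ is a constant multiple of $m^\e \e^{-k} \one_{x_k(m) > k^{4/5}}$.
Summing over $m$, we see that $\norm{v}_n \ll k^{3/2} \exp(-k^{4/5})$.
So \eqref{eq:rec-upper}, \eqref{eq:key-margin}, and \eqref{eq:linear-error} yield
\begin{equation*}
  u_{k + 1}(n) \leq \bar c_k \Big[(1 + C_1 \delta_k) w_{k + 1}^+(n) - \big(1 - C_1 k^{-1/20}\big) \rho\Big] + C_1 k^{3/2} \exp(-k^{4/5})
\end{equation*}
for some $C_1(\varepsilon) > 0$.
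Recall that $\bar c_k \geq 1$ and $\rho \geq \exp(-2k^{3/5})$.
Hence the right side is at most $\bar c_{k + 1} w_{k + 1}^+(n)$ once $k_0$ is large.

All other cases hold when $\bar c_{k_0}$ is large.
Indeed, \eqref{eq:far} covers $x_{k + 1}(n) > k^{3/5}$.
When $x_{k + 1}(n) \in [x_0, x_0 + 2]$, and also in the base case $k = k_0$, \eqref{eq:V-size} shows that $w^+$ is bounded below by a positive constant, while $u \leq 1$.
This proves \eqref{eq:super}.
Moreover, $\bar c_k \ll 1$ by \eqref{eq:delta}.

Now take $0 \leq y \leq \sqrt{L}$ and $k = \lceil h(N) + y \rceil$.
We have
\begin{equation}
  \label{eq:coordinate}
  x_k(N) = k - h(N) + \frac 3 2 \log \frac{k}{L},
\end{equation}
and $k/L$ is close to $\e$.
So $x \coloneqq x_k(N)$ lies in $[y, y + 3]$, and $x \leq \sqrt{k}$.
If $x \geq x_0$, then \eqref{eq:super} and \eqref{eq:V} give
\begin{equation*}
  \P_N[H \geq h(N) + y] = u_k(N) \ll x \e^{-x} \ll (1 + y) \e^{-y}.
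\end{equation*}
If $x < x_0$, then $y$ is bounded and this estimate is trivial.
We have thus proved the upper bound in Theorem~\ref{thm:tail}.

\subsection{A lower bound}

For the subsolution, we must also absorb the quadratic term in \eqref{eq:rec-lower}.
We do so by taking a small multiple of $w^-$.
For $k \geq k_0$, define
\begin{equation*}
  f_k(n) \coloneqq
  \begin{cases}
    c_k \max\{w_k^-(n), 0\} & \text{if } x_k(n) \geq x_0,\\
    0 & \text{otherwise},
  \end{cases}
\end{equation*}
where $c_{k_0} \coloneqq (4C_2)^{-1}$ and $c_{k + 1} \coloneqq (1 - C_2 \delta_k) c_k$ for a constant $C_2(\varepsilon) \geq 1$ specified below.
We take $k_0$ so large that $C_2 \delta_k \leq \frac 1 2$ for $k_0 \leq k \leq 4L$.
By \eqref{eq:delta}, $c_k$ is then bounded below in this range by a positive constant that does not depend on $k_0$.
We claim that
\begin{equation}
  \label{eq:sub}
  u_{k - k_0}(n) \geq f_k(n) \quad \text{for all } k_0 \leq k \leq 4L \text{ and } n \leq N.
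\end{equation}

By \eqref{eq:V-size}, $f_{k_0} \leq \sup_{x > 0} \frac 3 2 x \e^{-x} < 1 = u_0$.
So assume \eqref{eq:sub} at time $k$, and suppose $f_{k + 1}(n) > 0$.
Since $x_0 = a^2/4$ and $a \geq 4$, \eqref{eq:V-size} shows that $V^-(k + 1, x) \leq 0$ for $x \in [x_0, x_0 + 2]$.
It shows the same for $x \geq k^{3/5}$ when $k_0$ is large.
Hence Lemma~\ref{lem:key} applies at $n$.
On $\{1, \ldots, n - 1\}$ we have $c_k w_k^- \leq f_k \leq c_k \abs{w_k^-}$.
We apply \eqref{eq:rec-lower} to $f_k$ and use \eqref{eq:key-margin}, \eqref{eq:key-norm}, and \eqref{eq:linear-error}.
This gives
\begin{equation*}
  u_{k + 1 - k_0}(n) \geq c_k \Big[(1 - C_2 \delta_k) w_{k + 1}^-(n) + \big(1 - C_2 k^{-1/20} - C_2 c_k\big) \rho\Big] - C_2 \e^{-2k},
\end{equation*}
where $C_2$ is determined by the constants in those four estimates.
Now $C_2 c_k \leq \frac 1 4$ and $c_k \rho \gg \exp(-2k^{3/5})$.
So when $k_0$ is large, the right side is at least $c_{k + 1} w_{k + 1}^-(n)$.
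This proves \eqref{eq:sub}.

Finally, take $0 \leq y \leq \sqrt{L}$.
Let $k_1 \coloneqq k_0 + \lceil 4 a^2 \rceil$ and $k = \lceil h(N) + y \rceil + k_1$.
By \eqref{eq:coordinate}, $x \coloneqq x_k(N)$ lies in $[y + k_1, y + k_1 + 3]$ when $N$ is large.
In particular, $4a^2 \leq x \leq \sqrt{k}$, so \eqref{eq:V} gives $V^-(k, x) \geq \frac 1 2 \e^{-1/2} x$.
Thus
\begin{equation*}
  \P_N[H \geq h(N) + y] \geq u_{k - k_0}(N) \geq f_k(N) \gg (1 + y) \e^{-y}.
\end{equation*}
This establishes the lower bound in Theorem~\ref{thm:tail}, and with it the theorem.

\section{Short trees}
\label{sec:short}

Theorem~\ref{thm:tail} shows that a positive proportion of the primes of each large degree $m$ reach height $h(m)$.
To bound the lower tail, we show that $P - 1$ is very likely to have such a prime factor of degree not much smaller than $n$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
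  By increasing $C$, we may assume that $y$, and hence $n$, is large in terms of $\varepsilon$.
  For $y \leq \sqrt{\log n}$, Theorem~\ref{thm:tail} bounds the upper tail.
  For $\sqrt{\log n} \leq y \leq \log n$, we use \eqref{eq:crude} with $N = n$:
  \begin{equation*}
    \P_n[H \geq h(n) + y] \ll (\log n)^{3/2} \e^{-y} \leq y^3 \e^{-y}.
  \end{equation*}

  For the lower tail, define
  \begin{equation*}
    \cQ \coloneqq \big\{Q \text{ prime} \mid n \e^{-y/3} \leq \deg Q \leq n \e^{-y/6}, \; H(Q) \geq h(\deg Q)\big\}.
  \end{equation*}
  Every $Q \in \cQ$ has $H(Q) \geq h(n) - \frac{\e}{3} y > h(n) - y$.
  So if $P \in \cP_n$ and $H(P) \leq h(n) - y$, no prime in $\cQ$ divides $P - 1$.
  The degrees $m$ in the definition of $\cQ$ satisfy $m \geq n^{2/3}$ and $q \geq m^\varepsilon$, so Theorem~\ref{thm:tail} applies to each of them.
  With \eqref{eq:PPT}, this shows that
  \begin{equation*}
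    \lambda \coloneqq \sum_{Q \in \cQ} \frac{1}{\varphi(Q)} \quad \text{satisfies} \quad c' y \leq \lambda \leq y
  \end{equation*}
  for some $c'(\varepsilon) > 0$.

  Let $r$ be an even integer in $[10y, 10y + 2]$.
  A product of at most $r$ primes in $\cQ$ has degree at most $r n \e^{-y/6} \leq n/4$, so it obeys \eqref{eq:Weil}.
  Let $\sigma_i \leq \lambda^i/i!$ denote the $i$th elementary symmetric function of the numbers $1/\varphi(Q)$ for $Q \in \cQ$.
  Applying Bonferroni's inequalities twice, we find
  \begin{align*}
    \P_n[H \leq h(n) - y] &\leq \sum_{i = 0}^r (-1)^i \sigma_i + O\big(\e^\lambda n q^{-n/4}\big)\\
                          &\leq \prod_{Q \in \cQ} \Big(1 - \frac{1}{\varphi(Q)}\Big) + \sigma_{r + 1} + O\big(n^2 q^{-n/4}\big).
  \end{align*}
  The product is at most $\e^{-\lambda} \leq \e^{-c' y}$.
  Also, $\sigma_{r + 1} \leq (\e/10)^{10y} \leq \e^{-y}$ and $n^2 q^{-n/4} \ll n^{-1} \leq \e^{-y}$.
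  The theorem follows.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Lemma~\ref{lem:key}.
We first treat a differential operator, then an integral operator, and finally the sum $\cT$.
In this appendix $k$ may be real, $V$ stands for either of $V^\pm$, and implied constants are absolute.
In particular, they do not depend on $a$.
We write
\begin{equation*}
  \eta \coloneqq \frac{x}{\sqrt{k}}, \quad \zeta \coloneqq 1 + \eta, \quad \text{and} \quad \Omega \coloneqq a x^{-3/2} + k^{-9/8} x (1 + \eta^{12}).
\end{equation*}

\subsection*{Preliminary bounds}

Suppose $1 \leq x \leq k^{3/5}$.
We have
\begin{equation}
  \label{eq:AMGM}
  \frac{\sqrt{x}}{k} = k^{-1/10} \big(x^{-3/2}\big)^{1/5} \big(k^{-9/8} x\big)^{4/5} \leq k^{-1/10} \Omega.
\end{equation}
We also have
\begin{equation}
  \label{eq:zeta}
  k^{-1} \zeta^{16} \ll k^{-3/40} \Omega.
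\end{equation}
When $\eta \leq 1$, this follows from \eqref{eq:AMGM}.
When $\eta \geq 1$, it follows from $\Omega \geq k^{-5/8} \eta^{13}$ and $\eta^3 \leq k^{3/10}$.

Let $\cD \coloneqq \partial_k - \frac 1 2 \partial_x^2 - \frac{3}{2k}$.
For any smooth function $p(k, x)$, a direct calculation gives
\begin{equation*}
  \cD(p \Gamma) = \Big(\partial_k p - \frac 1 2 \partial_x^2 p + \frac{x \partial_x p - p}{k}\Big) \Gamma.
\end{equation*}
Applying this to each monomial in \eqref{eq:V}, we find
\begin{equation*}
  \pm \cD V^\pm = \bigg[\frac{a}{8} x^{-3/2} - \frac{a \sqrt{x}}{2k} + k^{-9/8} x \Big(\frac{47}{8} \eta^{12} - 78 \eta^{10} + \frac M 8\Big)\bigg] \Gamma.
\end{equation*}
We fix $M \geq 1$ so that $\frac{47}{8} \eta^{12} - 78 \eta^{10} + \frac M 8 \geq 1 + \eta^{12}$ for all $\eta$.
By \eqref{eq:AMGM}, once $k$ is large in terms of $a$,
\begin{equation}
  \label{eq:D-sign}
  \pm \cD V^\pm \geq \tfrac{1}{10} \Omega \Gamma \quad \text{for } x_0 \leq x \leq k^{3/5}.
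\end{equation}

Next we bound the derivatives of $V$.
Apart from the term $\pm a \sqrt{x} \, \Gamma$, the function $V$ equals $\sqrt{k} \, \e^{-\eta^2/2}$ times a polynomial in $\eta$ of degree $13$ with bounded coefficients.
For the remaining term, we use $a \leq 2 \sqrt{x}$ and $\partial_x \Gamma = -\frac x k \Gamma$.
Each derivative in $k$ costs a factor $O(\zeta^2/k)$.
Thus for all $k \geq 1$ and $x \geq x_0$,
\begin{equation}
  \label{eq:derivatives}
  \begin{aligned}
    \abs{V} &\ll k^{1/2} \zeta^{13} \Gamma, & \abs{\partial_x V} &\ll \zeta^{14} \Gamma,\\
    \abs{\partial_k V} &\ll k^{-1/2} \zeta^{15} \Gamma, & \abs{\partial_x^2 V} &\ll \zeta^{15} \Gamma,\\
    \abs{\partial_k^2 V} &\ll k^{-3/2} \zeta^{17} \Gamma, \qquad & \abs{\partial_x^3 V} &\ll \big(a x^{-5/2} + k^{-1} \zeta^{16}\big) \Gamma.
  \end{aligned}
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:key}}

Let $x \coloneqq x_{k + 1}(n) \in [x_0 + 2, k^{3/5}]$.
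Unless indicated otherwise, $V$, $\Gamma$, $\zeta$, and $\Omega$ are evaluated at $(k, x)$.
Note that $\zeta \ll \sqrt{k}$.
If we replace $(k, x)$ by $(k', x + s)$ with $k' \in [k, k + 1]$ and $s \geq -2$, then $\Gamma$ and $x^{-5/2}$ grow by at most a bounded factor, while $\zeta$ grows by at most a factor $3 + s$.
We use this whenever we apply \eqref{eq:derivatives} at a shifted point.

Set $\beta \coloneqq \frac 3 2 \log\big(1 + \frac 1 k\big)$, which is at most $1$ for $k \geq 2$.
For real $m \in (0, n]$,
\begin{equation}
  \label{eq:shift}
  x_k(m) = x + s \quad \text{with} \quad s = \e \log \frac n m - 1 - \beta \geq -2.
\end{equation}
In particular, $x_k(m) \geq x_0$.
Also $\e \log n \geq k - k^{3/5}$, so $n \geq \e^{k/3}$ when $k$ is large.
Let $\xi + 1$ be an exponential random variable of mean $1$.
Changing variables according to \eqref{eq:shift}, we obtain
\begin{equation}
  \label{eq:integral}
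  \int_0^n w_k^\pm(m) \, \frac{dm}{m} = \e^{-x} \cA V^\pm \quad \text{for} \quad \cA V \coloneqq \e^\beta \, \E V(k, x + \xi - \beta).
\end{equation}

Now, $\xi$ has mean $0$, variance $1$, and moments of all orders, while $\e^\beta = 1 + \frac{3}{2k} + O(k^{-2})$.
We expand $V$ to third order in $x$ and to second order in $k$.
By \eqref{eq:derivatives},
\begin{align*}
  \cA V &= V + \frac{3}{2k} V + \frac 1 2 \partial_x^2 V + O\big(a x^{-5/2} + k^{-1} \zeta^{16}\big) \Gamma,\\
  V(k + 1, x) &= V + \partial_k V + O\big(k^{-1} \zeta^{16}\big) \Gamma.
\end{align*}
Since $a x^{-5/2} \leq \Omega/x_0$, \eqref{eq:zeta} yields
\begin{equation*}
  V(k + 1, x) - \cA V = \cD V + O\big(x_0^{-1} + k^{-3/40}\big) \Omega \Gamma.
\end{equation*}
We now fix $a$ large, and then take $k_0$ large.
By \eqref{eq:D-sign}, we can arrange that
\begin{equation}
  \label{eq:A-sign}
  \pm \big[V^\pm(k + 1, x) - \cA V^\pm\big] \geq \tfrac{1}{20} \Omega \Gamma.
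\end{equation}
Define
\begin{equation*}
  \rho \coloneqq \tfrac{1}{25} \e^{-x} \Omega \Gamma.
\end{equation*}
We have $\Omega \geq 1/k$ by \eqref{eq:AMGM} and $\Gamma \geq \exp(-k^{1/5})$, so $\rho \geq \exp(-2k^{3/5})$ for large $k$.

Next, we replace the integral in \eqref{eq:integral} by a sum.
The function
\begin{equation*}
  \phi(m) \coloneqq \frac{w_k^\pm(m)}{m} = k^{-3/2} \e^{-k} m^{\e - 1} V^\pm(k, x_k(m))
\end{equation*}
tends to $0$ as $m \to 0$.
By \eqref{eq:derivatives}, $V$ and $\partial_x V$ are $O(\sqrt{k})$ on $[x_0, \infty)$.
Hence
\begin{equation*}
  \bigg| \cT w_k^\pm(n) - \int_0^n \phi(m) \, dm \bigg| \leq \int_0^n \abs{\phi'(m)} \, dm \ll \frac{\sqrt{k} \, \e^{-x_k(n)}}{n} \leq \sqrt{k} \, \e^{-k/3}.
\end{equation*}
The left side is therefore at most $\rho/4$ for large $k$, and \eqref{eq:key-margin} follows from \eqref{eq:integral} and \eqref{eq:A-sign}.

It remains to prove \eqref{eq:key-norm}.
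Take $m < n$ and define $s$ by \eqref{eq:shift}.
The first-order bounds in \eqref{eq:derivatives} give
\begin{equation*}
  \abs{V(k, x + s) - V(k + 1, x)} \ll (3 + s)^{15} \zeta^{14} \Gamma.
\end{equation*}
Since $(3 + s)^{15} \e^{-s} \ll \e^{-s/\e} \ll m/n$, we find
\begin{equation*}
  \abs{w_k^\pm(m)} \ll \frac m n \Big(\abs{w_{k + 1}^\pm(n)} + \e^{-x} \zeta^{14} \Gamma\Big).
\end{equation*}
Therefore
\begin{equation}
  \label{eq:norm}
  \norm{w_k^\pm}_n \ll \abs{w_{k + 1}^\pm(n)} + \e^{-x} \zeta^{14} \Gamma.
\end{equation}
By \eqref{eq:zeta}, the last term is $O(k^{19/20} \rho)$.
This is the first bound in \eqref{eq:key-norm}.
Finally, both terms on the right of \eqref{eq:norm} are $O(x^{14} \e^{-x} \Gamma)$.
Thus
\begin{equation*}
  \norm{w_k^\pm}_n^2 \ll x^{28} \e^{-2x} \Gamma \ll x^{-3/2} \e^{-x} \Gamma \ll \rho,
\end{equation*}
which is the second.
\qed

\begin{thebibliography}{99}

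\bibitem{ABF}
L.~Addario-Berry and K.~Ford,
\emph{Poisson--Dirichlet branching random walks},
Ann. Appl. Probab. \textbf{23} (2013), 283--307.

\bibitem{BFRZ}
C.~Besse, G.~Faye, J.-M.~Roquejoffre, and M.~Zhang,
\emph{The logarithmic Bramson correction for Fisher--KPP equations on the lattice $\Z$},
Trans. Amer. Math. Soc. \textbf{376} (2023), 8553--8619.

\bibitem{Bramson}
M.~Bramson,
\emph{Maximal displacement of branching Brownian motion},
Comm. Pure Appl. Math. \textbf{31} (1978), 531--581.

\bibitem{FKL}
K.~Ford, S.~V.~Konyagin, and F.~Luca,
\emph{Prime chains and Pratt trees},
Geom. Funct. Anal. \textbf{20} (2010), 1231--1258.

\bibitem{Graham}
C.~Graham,
\emph{The Bramson correction for Fisher--KPP equations with nonlocal diffusion},
arXiv preprint (2020).

\bibitem{HNRR}
F.~Hamel, J.~Nolen, J.-M.~Roquejoffre, and L.~Ryzhik,
\emph{A short proof of the logarithmic Bramson correction in Fisher--KPP equations},
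Netw. Heterog. Media \textbf{8} (2013), 275--289.

\bibitem{Hooley}
C.~Hooley,
\emph{On the Brun--Titchmarsh theorem. II},
Proc. London Math. Soc. (3) \textbf{30} (1975), 114--128.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{On the distribution of reduced residues},
Ann. of Math. (2) \textbf{123} (1986), 311--333.

\bibitem{Pratt}
V.~R.~Pratt,
\emph{Every prime has a succinct certificate},
SIAM J. Comput. \textbf{4} (1975), 214--220.

\bibitem{Rosen}
M.~Rosen,
\emph{Number Theory in Function Fields},
Graduate Texts in Mathematics \textbf{210}, Springer, New York, 2002.

\bibitem{Sawin}
W.~Sawin,
\emph{Square-root cancellation for sums of factorization functions over squarefree progressions in $\F_q[t]$},
Acta Math. \textbf{233} (2024); arXiv:2102.09730.

\bibitem{Webb}
W.~A.~Webb,
\emph{Sieve methods for polynomial rings over finite fields},
J. Number Theory \textbf{16} (1983), 343--355.

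\end{thebibliography}

\end{document}
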